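\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@subsection
\makeatother
\def\kk{\mathbf k}
\def\ee{\mathbf e}
\def\fg{\mathfrak g}
\def\fn{\mathfrak n}
\def\fa{\mathfrak a}
\def\F{\mathcal F}
\def\cL{\mathcal L}
\def\M{\mathcal M}
\def\V{\mathcal V}
\def\X{\mathcal X}
\def\OO{\mathbb O}
\def\ad{\operatorname{ad}}

\title{Conormal Varieties of Schubert Varieties: Affine Compactifications and Singularities in Small Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a parabolic subgroup of a simple algebraic group $G$.
We determine all Schubert varieties in $G/P$ whose conormal variety is compactified by an affine Schubert variety under the embedding of Lakshmibai and Singh.
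For simply laced $G$, we prove that a conormal variety is normal, Cohen-Macaulay and Frobenius split whenever its covectors satisfy $(\ad x)^3=0$.
This covers every $123$-avoiding permutation and every Schubert variety of codimension at most two.
The bound two is optimal in types $D_n$ ($n\geq5$) and $E_n$.
We also decide, in every type, which Schubert divisors have a normal conormal variety.
Outside type $A$, the characteristic is assumed to be zero or large.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$.
Strickland \cite{str} realized the conormal varieties of determinantal varieties as varieties of circular complexes, and by work of Lusztig \cite{lu} these are open in affine Schubert varieties.
For $G=SL_n(\kk)$, Lakshmibai and Singh \cite{ls1} gave a global form of this link.
They embedded $T^*G/P$ in an affine partial flag variety by a map $\phi_P$, and proved that for a Schubert \emph{divisor} $X_P(w)$ the closure of $\phi_P(N^*X_P(w))$ is an affine Schubert variety.
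The conormal variety $N^*X_P(w)$ of a divisor is therefore normal, Cohen-Macaulay and Frobenius split.

For cominuscule $G/P$, the same authors showed that a compactification of this kind exists exactly when $X_P(w_0w)$ is smooth \cite{ls2}.
Singh \cite{si} resolved the singularities of all cominuscule conormal varieties.
Recently Bogdanova and Lee \cite{bl} proved normality, in type $A$ and characteristic zero, for Schubert varieties defined by a single rank condition.
They note that this also follows from \cite{mt}.

We extend both parts of the theorem of \cite{ls1}.
First, for every simple $G$ and every $P$, we list the $w$ for which $\phi_P$ compactifies $N^*X_P(w)$ to an affine Schubert variety (Theorem \ref{class}).
In $SL_n/B$ these are the $\binom{n+1}3$ Schubert varieties defined by a single rank condition, together with $SL_n/B$ itself.

Second, good singularities persist far beyond this list.
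If $G$ is simply laced and all covectors $x$ in $N^*X_P(w)$ satisfy $(\ad x)^3=0$, then $N^*X_P(w)$ is normal, Cohen-Macaulay and Frobenius split.
In characteristic zero it has rational singularities (Theorem \ref{main}).
In $SL_n/B$ the hypothesis says that $w$ avoids $123$.
So it holds for $\frac1{n+1}\binom{2n}n$ Schubert varieties, of which $n-1$ are divisors.

Third, we ask how far the codimension can be raised.
Let $c(G)$ be the largest $c$ such that all Schubert varieties of codimension at most $c$ have normal and Cohen-Macaulay conormal varieties.
We obtain the following values (Theorem \ref{table}):
$$\begin{array}{c|c|c|c|c}
G& C_n\,(n\geq3),\ F_4& B_n\,(n\geq4)& D_n\,(n\geq5),\ E_6,E_7,E_8& A_n\,(n\geq8)\\\hline
c(G)&0&1&2&3\leq c(G)\leq8
\end{array}$$
For divisors the answer is complete in all types (Theorem \ref{divisors}).
We do not determine the exact value of $c(G)$ in type $A$, or for $B_2$, $B_3$, $D_4$ and $G_2$.

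The proof of Theorem \ref{main} builds on work about a single flag.
Perrin and Smirnov \cite{ps} treated Springer fibres of square-zero elements.
Bender and Perrin \cite{bp} treated Borel orbits of height two, using Brion's theorem on multiplicity-free varieties \cite{br}.
Splitting orbit closures by means of the weight $2\rho_H-\rho$ is an idea of He and Thomsen \cite{ht}.
A conormal variety involves two flags, and the difficulty lies over the boundary of the nilpotent orbit.
We construct one splitting adapted to both flags and to the boundary, and then use each flag to control the other.

In \S2 we fix notation, and in \S3 we classify the compactifications.
Theorem \ref{main} is proved in \S4.
In \S5 we give a direct argument for $SL_n$, valid in every characteristic other than $2$, and find the bounds in type $A$.
The remaining entries of the table are established in \S6.

\section{Conormal Varieties and the Loop Group}

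This section collects notation and standard facts.

\subsection{Notation}
Let $G$ be simple and simply connected, with maximal torus and Borel subgroup $T\subset B$.
Unless $G=SL_n$, we assume that the characteristic is zero or \emph{large}, that is, above a bound depending only on the root system.
Claims of Frobenius splitting refer to positive characteristic.

Let $S_0\subset\Delta_0^+\subset\Delta_0$ be the simple roots, the positive roots and all roots, numbered as in Bourbaki.
In simply laced types all roots count as long.
For $J\subset S_0$ we have the root system $\Delta_J$, with Weyl group $W_J$ and longest element $w_J$.
We write $e_\beta\in\fg$ for root vectors and $\fn$ for the span of the positive ones.
Put $\F=G/B$ and $d=\dim\F$.

\subsection{The Conormal Variety}\label{conormal}
We index $X_P(w)$ by the \emph{longest} element $w$ of its coset, and put
$$R_w=\{\beta\in\Delta_0^+ : w^{-1}\beta>0\},\qquad \fa_w=\fn\cap w\fn=\bigoplus_{\beta\in R_w}\kk e_\beta .$$
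Thus $R_w$ is the inversion set of $ww_0$, and $\#R_w$ is the codimension of $X_P(w)$.
Inside $T^*G/P\subset G/P\times\fg$, the conormal variety $N^*X_P(w)$ is the closure of $\{(bwP,bx): b\in B,\ x\in\fa_w\}$.
Its preimage in $\F\times\fg$ is $N^*X_B(w)$, which is therefore a locally trivial $P/B$-bundle over it.

\subsection{The Steinberg Variety}\label{steinberg}
The varieties $Z_w=G\times^BN^*X_B(w)\subset\F\times\fg\times\F$ are the irreducible components of the Steinberg variety.
Let $\OO$ be the nilpotent orbit meeting $\fa_w$ in a dense set, let $x\in\OO$, and put $\V_w=\overline{B\fa_w}$.
By \cite{st}, $\V_w\cap\OO$ is an irreducible component of $\fn\cap\OO$, and the fibre of $Z_w$ over $x$ is
$$\bigcup_{a\in G_x}aC\times aC'$$
for two irreducible components $C,C'$ of the Springer fibre of $x$.
Forgetting the second flag maps $Z_w$ onto $G\times^B\V_w$.

\subsection{The Map $\phi_P$}\label{phi}
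Let $LG=G(\kk[t,t^{-1}])$, and let $\mathcal B\subset\mathcal P$ be the preimages of $B\subset P$ in $G(\kk[t])$.
The real roots of $LG$ are the $\eta+n\delta$ with $\eta\in\Delta_0$ and $n\in\mathbb Z$.
For nilpotent $x$, put $\ee(x)=1-x$ if $G=SL_n$, and $\ee(x)=\exp(-x)$ otherwise.
Define
$$\phi_P:T^*G/P\to LG/\mathcal P,\qquad \phi_P(gP,x)=\ee(t^{-1}x)\,g\,\mathcal P .$$
For $SL_n$ this is the map of \cite{ls1}.

Let $L^{--}G$ be the kernel of $G(\kk[t^{-1}])\to G$.
Multiplication identifies $L^{--}G\times G/P$ with an open subset $\Omega$ of $LG/\mathcal P$.
The coefficient of $t^{-1}$ in the first factor is a morphism $\Omega\to\fg$, which recovers $-x$.
Hence $\phi_P$ is a closed immersion into $\Omega$, and $\phi_P(N^*X_P(w))$ is open in its closure.

We say that $w$ is \emph{of Schubert type} if this closure is an affine Schubert variety.
By \ref{conormal} we may test this with $P=B$.
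As $\dim N^*X_B(w)=d$, the element $w$ is of Schubert type if and only if
\begin{equation}\label{crit}
\ee(t^{-1}\fa_w)\,w\subset\overline{\mathcal Bv\mathcal B}\quad\text{for some $v$ in the affine Weyl group with }l(v)\leq d .
\end{equation}

\section{Elements of Schubert Type}

Here we find all $w$ satisfying \eqref{crit}.

\subsection{Admissible Pairs}
Let $J\subset S_0$ be connected and let $\alpha\in J$.
Write $R(J,\alpha)$ for the set of positive roots of $\Delta_J$ in which $\alpha$ occurs.
It equals $R_w$ for $w=w_{J\setminus\alpha}w_Jw_0$.
We call $(J,\alpha)$ \emph{admissible} if one of the following holds:
\begin{enumerate}
\item[(a)] $\alpha$ is cominuscule, i.e., it has coefficient $1$ in the highest root of $G$;
\item[(b)] $J$ is a diagram of type $A$ made of long roots, and $\alpha$ is an end of $J$.
\end{enumerate}

\begin{prop}\label{suff}
If $R_w=R(J,\alpha)$ with $(J,\alpha)$ admissible, then $w$ is of Schubert type.
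\end{prop}
\begin{proof}
Let $\varpi$ be the fundamental coweight of $\alpha$, and put $\deg\eta=\langle\eta,\varpi\rangle$.
On $\Delta_J$ the degree takes values in $\{0,\pm1\}$, and $R_w$ is the set of roots of $\Delta_J$ of degree $1$.

For $\eta\in\Delta_0^+\setminus\Delta_J$, the degree varies by at most $1$ on $W_J\eta$.
In case (a) it only takes the values $0$ and $1$.
In case (b), two distinct elements of $W_J\varpi$ differ by $\beta^\vee$ for a long root $\beta\in\Delta_J$, and $|\langle\eta,\beta^\vee\rangle|\leq1$.

Let $M\subset LG$ be the conjugate by $t^{-\varpi}$ of the Levi subgroup attached to $J$.
Its roots are the $\beta-(\deg\beta)\delta$ with $\beta\in\Delta_J$, and it contains $\ee(t^{-1}\fa_w)$.
Each of $\mathcal B$ and $w\mathcal Bw^{-1}$ contains a Borel subgroup of $M$ containing $T$.
The Bruhat decomposition of $M$ thus gives an element $z$ of its Weyl group $W_M$ such that $Mw\subset\overline{\mathcal Bv\mathcal B}$, where $v=zw$.

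The length of $v$ is the number of pairs $\pm a$ of real roots for which $a$ and $v^{-1}a$ have opposite signs.
Write $a=\eta+n\delta$.
The group $W_M$ acts on $\eta$ through $W_J$ and preserves $m=n+\deg\eta$.
Up to sign there are three kinds of roots.
\begin{enumerate}
\item $\eta\in\Delta_J$ and $m=0$. These contribute at most $\#\Delta_J^+$.
\item $\eta\in\Delta_J$ and $m\geq1$.
Then either $n\geq1$, or $n=0$ and $\eta\in R_w$.
So $a$ and $w^{-1}a$ are positive.
This set of roots is $W_M$-stable, and hence contributes nothing.
\item $\eta\in\Delta_0^+\setminus\Delta_J$.
Here $a>0$ means $n(a)\geq0$, while $v^{-1}a>0$ means $n(z^{-1}a)\geq1$.
On a $W_M$-orbit $n$ varies by at most $1$, so the second condition implies the first.
An orbit therefore contributes $\#\{n\geq0\}-\#\{n\geq1\}=\#\{n=0\}$.
The total is $\#(\Delta_0^+\setminus\Delta_J)$.
\end{enumerate}
Thus $l(v)\leq\#\Delta_0^+=d$.
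\end{proof}

\begin{lemma}\label{tangent}
Let $w$ be of Schubert type, let $x\in\fa_w$, and let $y$ be a root vector.
If $G=SL_n$, then $x^2y-xyx\in\fn$.
Otherwise $[x,[x,y]]\in\fn$.
\end{lemma}
\begin{proof}
Put $g=\ee(t^{-1}x)$, and write $\operatorname{Ad}(g^{-1})(ty)=ty+\xi_0+\xi_-$ with $\xi_0\in\fg$ and $\xi_-\in t^{-1}\fg[t^{-1}]$.
Over the dual numbers,
$$(1+\epsilon ty)\,gw\mathcal B=g(1+\epsilon\xi_-)\cdot(1+\epsilon\xi_0)w\mathcal B .$$
The closure of $\phi_B(N^*X_B(w))$ is $\mathcal B$-stable, so this vector is tangent to it.
The morphism $\Omega\to\fg$ of \ref{phi} maps $\phi_B(N^*X_B(w))$ into $\fn$.
Hence the coefficient of $t^{-1}$ in $\xi_-$ lies in $\fn$.
In the two cases this coefficient is $x^2y-xyx$ and $\frac12[x,[x,y]]$.
\end{proof}

\begin{theorem}\label{class}
Let $X_P(w)\neq G/P$.
The closure of $\phi_P(N^*X_P(w))$ is an affine Schubert variety if and only if $w=w_{J\setminus\alpha}w_Jw_0$ for an admissible pair $(J,\alpha)$.
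\end{theorem}
\begin{proof}
One direction is Proposition \ref{suff}.
For the other, let $w$ be of Schubert type and put $R=R_w$, $\fa=\fa_w$.
Note that $\fa_{w^{-1}}=w^{-1}\fa$.
If $\ee(t^{-1}x)^{-1}=\ee(-t^{-1}x)$ for all $x\in\fa$, then inverting \eqref{crit} shows that $w^{-1}$ is also of Schubert type.

Let first $G=SL_n$.
Suppose $\alpha_i,\alpha_j\in R$ with $i<j$, and take $x=E_{i,i+1}+E_{j,j+1}$ and $y=E_{j+1,i}$.
The $(j,i+1)$ entry of $x^2y-xyx$ is $-1$, contradicting Lemma \ref{tangent}.
So $R$ contains just one simple root.
That root occurs in every element of $R$, whence $x^2=0$ on $\fa$.
Therefore $w^{-1}$ is of Schubert type, and $R_{w^{-1}}$ also contains just one simple root.
Thus $ww_0$ and its inverse each have a single descent.
Such a permutation interchanges two adjacent intervals, so its inversion set is some $R(J,\alpha)$.
This pair satisfies (a).

Now let $G\neq SL_n$.
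Lemma \ref{tangent} applies to $w$ and $w^{-1}$.
Since $\fa$ is a $T$-stable subalgebra, we obtain
\begin{equation}\label{inner}
[x,[x,\fg]]\subset\fa\qquad\text{for all }x\in\fa .
\end{equation}
We will use the following consequence.
Let $h$ be the sum of the coroots of one root, or of two strongly orthogonal roots, in $R$.
Let $x$ be the sum of the corresponding root vectors.
By $\mathfrak{sl}_2$-theory, the image of $(\ad x)^2$ contains all weight spaces of $h$ of weight at least $2$.
Hence
\begin{equation}\label{two}
\text{every root $\eta$ with $\langle\eta,h\rangle\geq2$ lies in $R$, and in particular is positive.}
\end{equation}

\emph{Step 1: a grading.}
Suppose $\beta,\gamma\in R$ and $\beta+\gamma$ is a root.
Polarizing \eqref{inner} shows that $\fa$ contains
$[e_\beta,[e_\gamma,e_{-\beta-\gamma}]]+[e_\gamma,[e_\beta,e_{-\beta-\gamma}]]$.
This is a non-zero combination of $\beta^\vee$ and $\gamma^\vee$, which is absurd.
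So $\fa$ is abelian and $[\fa,[\fa,\fg]]\subset\fa$; in the language of \cite{be}, it is an abelian inner ideal.

Let $\fa^-$ be the span of the $e_{-\beta}$ with $\beta\in R$.
It follows that $\mathfrak m=\fa^-\oplus[\fa,\fa^-]\oplus\fa$ is a subalgebra, graded in degrees $-1,0,1$.
The sum is direct because no two roots of $R$ add up to a root.

Take a reduced word $ww_0=s_{i_1}\cdots s_{i_l}$, and let $J$ be its support.
Then $R$ consists of the roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$, and $s_{i_1}\cdots s_{i_k}=s_{\beta_k}\cdots s_{\beta_1}$.
The roots of $\mathfrak m$ are stable under the $s_{\beta_k}$, so they include $\pm J$.
Hence the root system of $\mathfrak m$ is $\Delta_J$.

\emph{Step 2: the root $\alpha$.}
Suppose $R$ contains two simple roots $\alpha,\alpha'$.
They are not adjacent, by Step 1.
The sum $\eta$ of the simple roots strictly between them is a root with $\langle-\eta,\alpha^\vee+\alpha'^\vee\rangle\geq2$, contradicting \eqref{two}.
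So $R$ contains exactly one simple root $\alpha$, and the grading of $\mathfrak m$ is given by the coefficient of $\alpha$.
As $\fa$ and $\fa^-$ generate $\mathfrak m$, the set $J$ is connected.
Thus $R=R(J,\alpha)$, and $\alpha$ has coefficient $1$ in every root of $R$.
In particular $J$ is not of type $G_2$.

If $\alpha$ were short, some long root $\eta$ would satisfy $\langle\eta,\alpha^\vee\rangle\geq2$.
So would $-s_\alpha\eta$, which has the opposite sign.
This contradicts \eqref{two}, so $\alpha$ is long.

\emph{Step 3: admissibility.}
Suppose that neither (a) nor (b) holds.
Since (b) fails, $J$ contains a subdiagram $J'$ of type $B_m$ ($m\geq2$) or $D_m$ ($m\geq3$) in which $\alpha=\epsilon_1-\epsilon_2$.
Let $h=\alpha^\vee+(\epsilon_1+\epsilon_2)^\vee$.
The simple coroots of $J'$ have coefficient $2$ in $h$, except for the last node of $B_m$ and the last two nodes of $D_m$.
By \eqref{two}, no simple root pairs with $h$ to $-2$ or less.
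So a node outside $J'$ can be joined to $J'$ only at those last nodes.

As $\alpha$ is not cominuscule, the Dynkin diagrams leave the following cases.
In each we name a subdiagram $J''\supset J'$.
\begin{itemize}
\item $J'=D_3$, and $\alpha$ has exactly two neighbours in $B_n$, $D_n$ or $E_n$.
Let $J''$ be the subdiagram of type $B_k$ or $D_k$, $k\geq4$, with second node $\alpha$.
\item $J'=D_m$ with $m\geq4$, and $\alpha$ is an end node $\alpha_2$, $\alpha_1$ or $\alpha_8$ in type $E$.
Let $J''$ be $E_6$, $E_7$ or $E_8$ respectively.
\item $J'=B_3$, and $\alpha=\alpha_1$ in $F_4$. Let $J''=F_4$.
\end{itemize}
In every case the highest root $\mu$ of $J''$ is the fundamental weight of $\alpha$ in $J''$.
So $\langle\mu,h\rangle=2$, and $\mu\in R$ by \eqref{two}.
But $\alpha$ has coefficient $2$ in $\mu$, contradicting Step 2.
\end{proof}

\begin{cor}\label{long}
For $w$ as in Theorem \ref{class}, the variety $N^*X_P(w)$ is normal, Cohen-Macaulay and Frobenius split.
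This applies to the divisor $X_P(s_\alpha w_0)$ whenever $\alpha$ is long.
\end{cor}
\begin{proof}
Affine Schubert varieties have these properties \cite{fa}, and they pass to open subsets.
For the divisor, take $J=\{\alpha\}$.
\end{proof}

\section{Conormal Varieties of Height Two}

In this section $G$ is simply laced, and we replace it by its adjoint group.
Until Theorem \ref{main}, the characteristic $p$ is positive and large.

\subsection{Frobenius Splitting}\label{fs}
We use the following facts from \cite[Ch.~1]{bk}.
On a smooth variety, the $p^{-1}$-linear endomorphisms of $\mathcal O$ are the sections of $\omega^{1-p}$.
On a normal variety, such maps extend across closed subsets of codimension two.
Compatibility with an irreducible subvariety can be checked on any open set meeting it.
Unions and intersections of compatibly split subvarieties are compatibly split.
A splitting descends along a proper map $\pi$ with $\pi_*\mathcal O=\mathcal O$, and images of compatibly split subvarieties are then compatibly split.

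Let $\cL$ be the ample line bundle on $\F$ of weight $(p-1)\rho$, so that $\omega_\F^{1-p}=\cL^2$.
Let $\theta$ be a non-zero invariant section of $\cL\boxtimes\cL$, and let $\X_y\subset\F^2$, for $y\in W$, be the $G$-orbit closures.
After scaling $\theta$, the following hold by \cite[\S2.3]{bk}.
\begin{enumerate}
\item[(i)] Let $A\in\F$ and $f\in H^0(\cL)$, and trivialize the fibre $\cL_A$.
The section $f\,\theta(\cdot,A)$ is compatible with all Schubert varieties $\{E:(A,E)\in\X_y\}$, and it sends $1$ to $f(A)^{1/p}$.
\item[(ii)] There are $f,f'\in H^0(\cL)$ such that $f(A)\theta(A,A')f'(A')$ splits $\F^2$ compatibly with all $\X_y$.
\end{enumerate}

\begin{lemma}\label{link}
Let $M$ be smooth and let $A:M\to\F$ be a morphism.
Suppose $f(A)\kappa$ splits $M$, where $f\in H^0(\cL)$ and $\kappa\in H^0(\omega_M^{1-p}\otimes A^*\cL^{-1})$.
Then $f(E)\theta(E,A)\kappa$ splits $\F\times M$ compatibly with all the subvarieties $\{(A,E)\in\X_y\}$.
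\end{lemma}
\begin{proof}
The assertion is local on $M$, so we may lift $A$ to $G$ and translate $\F$ to make $A$ constant.
Then $f$ becomes $\sum f_i\otimes m_i$, with $f_i\in H^0(\cL)$ and functions $m_i$ on $M$.
Our section becomes $\sum f_i\,\theta(\cdot,A)\boxtimes m_i\kappa$.
By (i), each term is compatible with the given subvarieties.
Also by (i), the sum has the same value on $1$ as $\sum f_i(A)m_i\kappa=f(A)\kappa$.
\end{proof}

\begin{lemma}\label{extend}
Let $S$ be a normal variety with a splitting $\varphi$, and let $Z\subset S$ be irreducible and compatibly split.
Let $D\not\supset Z$ be an effective Cartier divisor on $S$ with compatibly split support.
If $Z\setminus D$ is normal, then $Z$ is normal.
If $Z\setminus D$ is smooth, then $Z$ is strongly $F$-regular.
\end{lemma}
\begin{proof}
We may assume that $S$ is affine and $D$ is the divisor of a function $c$.
Write $q=p^e$.
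Let $z$ be a uniformizer of the local ring $\mathcal O$ of a component of $D$.
From $\varphi^e(z\mathcal O)\subset z\mathcal O$ we get $\varphi^e(z^{1-q}\mathcal O)\subset\mathcal O$.
Since $S$ is normal, for fixed $m$ and large $e$ the map $\psi=\varphi^e(c^{-m}\,\cdot\,)$ therefore preserves $\kk[S]$.
It preserves the ideal of $Z$, because it does so after inverting $c$.
So it induces a $q^{-1}$-linear endomorphism of $\kk[Z]$ with $\psi(c^m)=1$.

If $Z\setminus D$ is normal, choose $m$ such that $c^m$ lies in the conductor of $\kk[Z]$.
Any $a$ in the normalization then satisfies $a=\psi(c^ma^q)\in\kk[Z]$.
The second assertion follows from the criterion of \cite[Theorem 3.3]{hh}, taking $m=1$.
\end{proof}

\subsection{The Centralizer}\label{cent}
Let $x\neq0$ satisfy $(\ad x)^3=0$, and put $\OO=Gx$ and $K=G_x$.
We may assume that $x=\sum_{i=1}^re_{\gamma_i}$, where the $\gamma_i$ are pairwise orthogonal simple roots \cite{pa}.
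The element $h=\sum\gamma_i^\vee$ grades $\fg$ in degrees $-2,\dots,2$.
Let $LU$ be the parabolic subgroup with $\operatorname{Lie}L=\fg(0)$ and $\operatorname{Lie}U=\fg(1)\oplus\fg(2)$.
Then $K=L_xU$, and $\overline\OO=G\,\fg(2)$ is normal (see \cite{he,bp}).
The boundary $\overline\OO\setminus\OO$ has codimension at least two.

The $\gamma_i$ form a maximal orthogonal set of roots in $\fg(2)$.
By \cite{rrs}, every $L$-orbit in $\fg(2)$ therefore contains a partial sum of the $e_{\gamma_i}$.
So $\overline\OO=G\mathfrak c$, where $\mathfrak c=\bigoplus\kk e_{\gamma_i}$.
An element of $\mathfrak c$ lies in $\OO$ exactly when all its coordinates are non-zero.

Every root $\beta$ satisfies $\sum_i|\langle\beta,\gamma_i^\vee\rangle|\leq2$, as one sees by applying the reflections $s_{\gamma_i}$.
Put $\sigma=\prod s_{\gamma_i}$.
A root $\beta$ of $L$ is then of one of two kinds.
It is \emph{fixed} if it is orthogonal to all $\gamma_i$.
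Otherwise it is \emph{moved}, and $\sigma\beta=\beta-\gamma_i+\gamma_j$ is a root of $L$ orthogonal to $\beta$.

Lift $\sigma$ to the Weyl element of the $SL_2$ attached to $(x,h)$.
It acts on $\fg(0)$ as an involution, with fixed subalgebra $\operatorname{Lie}L_x$.
So $\operatorname{Lie}L_x$ is spanned by $\operatorname{Lie}T_x$, the $e_\beta$ with $\beta$ fixed, and the $e_\beta+\sigma e_\beta$ with $\beta$ moved.
Here $T_x=\bigcap\ker\gamma_i$ is a torus, because $G$ is adjoint, and no root of $L$ is trivial on it.

It follows that $T_x$ is a maximal torus of the reductive group $H=L_x^\circ$.
The Borel subgroups $B_H\supset T_x$ of $H$ correspond bijectively to the $\sigma$-stable Borel subgroups $B_L\supset T$ of $L$.
An element of $L_x$ normalizing $(B_H,T_x)$ normalizes $(B_L,T)$, and so lies in $T_x$.
Hence $L_x=H$, and $K$ is connected.
Viewing $\F$ as the variety of Borel subgroups, all the points $B_LU$ lie in one closed $K$-orbit $C_0\cong H/B_H$.

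The next lemma is essentially contained in \cite{bp}.

\begin{lemma}\label{orbits}
The group $K$ has finitely many orbits on $\F$.
Each orbit closure is normal, and equals $\{E:(A,E)\in\X_y\text{ for some }A\in C_0\}$ for some $y\in W$.
\end{lemma}
\begin{proof}
By a line of type $s$ we mean a fibre of $\F\to G/P_s$, where $P_s$ is a minimal parabolic subgroup.
A line through a $T$-fixed point joins two positive systems $\Phi$ and $s_\beta\Phi$, where $\beta$ is simple in $\Phi$.

The group $K$ has a subgroup acting on this line as one of the root subgroups $U_{\pm\beta}$ does.
Unless $\beta$ is moved, one of these lies in $K$.
If $\beta$ is moved, choose the sign with $\pm\sigma\beta\in\Phi$ and exponentiate $e_{\pm\beta}+\sigma e_{\pm\beta}$; the second summand acts trivially on the line.
So the line is covered by the $K$-orbits of its two $T$-fixed points.
Any two points of $\F$ are joined by a chain of lines, so every $K$-orbit contains a $T$-fixed point.

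It also follows that an orbit meeting a line does so in one point or in a dense set.
Thus an orbit closure $C$ maps to $G/P_s$ either birationally onto its image or with lines as fibres (the maps are separable, as $p$ is large).
The non-zero coefficients of $[C]$ in the Schubert basis are products of the degrees of such maps.
Hence $C$ is multiplicity-free, and so normal by \cite[Theorem 1]{br}.

Call $\eta\in\Phi$ bad if $\langle\eta,h\rangle<0$, or if $\eta$ is moved and $\sigma\eta\notin\Phi$.
If no simple root of $\Phi$ is bad, then $\Phi\in C_0$.
If the simple root $\beta$ is bad, the subgroup above acts as $U_{-\beta}$.
Then $\overline{K\Phi}$ is the union of the lines of one type meeting $\overline{Ks_\beta\Phi}$.
Since $s_\beta\Phi$ has fewer bad roots than $\Phi$, the last assertion follows by induction.
\end{proof}

For $K$-orbit closures $C,C'\subset\F$, let $Z(C,C')$ be the closure of $G\times^K(C\times C')$ in $\F\times\overline\OO\times\F$.
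Put $\partial=\F\times(\overline\OO\setminus\OO)\times\F$.

\begin{prop}\label{split}
The variety $\F\times\overline\OO\times\F$ has a splitting compatible with $\partial$ and with every $Z(C,C')$.
\end{prop}
\begin{proof}
Let $\M=G\times^K(C_0\times C_0)$.
It is smooth, and has two projections $A,A':\M\to\F$.

\emph{Step 1: an invariant section.}
We claim that $\omega_\M^{1-p}\otimes A^*\cL^{-1}\otimes A'^*\cL^{-1}$ has a non-zero $G$-invariant section $\kappa$.
The orbit $\OO$ has an invariant volume form.
So on each factor of $C_0\times C_0$ this bundle has weight $(p-1)\nu$, where $\nu=2\rho_H-\rho|_{T_x}$ and $\rho$ is taken with respect to $B_LU$.

The roots of $U$ sum to zero on $T_x$, since $\beta\mapsto-\sigma\beta$ permutes them.
Each pair of moved roots restricts to one root of $H$.
Hence $\nu$ is half the sum of the positive fixed roots.
On $T_x$, the fixed roots are the non-zero weights of multiplicity one in $\fg(0)$, so the Weyl group of $H$ permutes them.
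Therefore $\nu$ is dominant, and the longest element of that group sends it to $-\nu$.
The simple $H$-module of highest weight $(p-1)\nu$ is thus self-dual, and its invariant pairing gives $\kappa$.

\emph{Step 2: a splitting of $\M$.}
Let $\X^\circ=G/TU$ be the orbit of $(B_LU,B_L^-U)$ in $\F^2$.
Let $\M^+=G\times^{TU}\mathfrak c$, a direct sum of $r$ line bundles over $\X^\circ$.
The complement of the coordinate hyperplanes in $\M^+$ is $G/T_xU$, which is also the open orbit of $\M$.

The splitting \ref{fs}(ii) restricts to a splitting $f(A)\kappa_0f'(A')$ of $\X^\circ$, where $\kappa_0$ is invariant because $\theta$ is.
Call this splitting $\varphi_0$.
In fibre coordinates $z=(z_1,\dots,z_r)$, the rule $\sum a_mz^m\mapsto\sum\varphi_0(a_{pm})z^m$ splits $\M^+$.
It is given by $f(A)\kappa^+f'(A')$, where
$$\kappa^+=\kappa_0\otimes(d\log z_1\wedge\dots\wedge d\log z_r)^{1-p}.$$
The section $\kappa^+$ is invariant, so after scaling $\kappa$ the two agree on the open orbit.
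Hence $f(A)\kappa f'(A')$ splits $\M$.

\emph{Step 3: the two flags.}
Apply Lemma \ref{link} to $A$ and to $A'$, in both orders.
We find that
$$f(E)\,\theta(E,A)\,\kappa\,\theta(E',A')\,f'(E')$$
splits $\F\times\M\times\F$ compatibly with all loci $\{(A,E)\in\X_y,\ (A',E')\in\X_{y'}\}$.
This splitting descends to $\F\times\OO\times\F$.
It then extends to a splitting $\varphi$ of the normal variety $\F\times\overline\OO\times\F$.
By Lemma \ref{orbits}, $\varphi$ is compatible with every $Z(C,C')$.

\emph{Step 4: the boundary.}
The same formula with $\kappa^+$ gives a splitting $\varphi^+$ of $\F\times\M^+\times\F$.
It vanishes to order $p-1$ along the coordinate hyperplanes, and so is compatible with them.
The natural map $\pi:\F\times\M^+\times\F\to\F\times\overline\OO\times\F$ satisfies $\pi^*\varphi=\varphi^+\pi^*$, as this holds on a dense open set.
By \ref{cent}, $\pi$ maps the union of the hyperplanes onto $\partial$.
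If a local function $a$ vanishes on $\partial$, then $\pi^*\varphi(a)$ vanishes on the hyperplanes, and so $\varphi(a)$ vanishes on $\partial$.
\end{proof}

\begin{prop}\label{regular}
Every $Z(C,C')$ is strongly $F$-regular.
\end{prop}
\begin{proof}
The closure of $G\times^KC$ in $\F\times\overline\OO$ is $G\times^B\V$, where the affine variety $\V$ is the closure of a $B$-orbit.
The ideal of the complement of that orbit contains a $B$-eigenvector.
This defines a Cartier divisor on $G\times^B\V$ whose support is the complement of the open $G$-orbit.

Let $D_1$ be the pull-back of this divisor to $Z(C,C')$.
Its support is the union of $Z(C,C')\cap\partial$ and the $Z(C_1,C')$ with $C_1\subsetneq C$.
So it is compatibly split, by Proposition \ref{split}.
Define $D_2$ in the same way from $C'$.

Away from $\partial$, all the varieties $Z(C,C')$ are normal by Lemma \ref{orbits}.
We now apply Lemma \ref{extend} three times, always taking the divisors $D_i$ of $S$.
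\begin{enumerate}
\item With $S=Z(\F,\F)$ and $D=D_1$, we find that $Z(\F,C')$ is normal.
\item With $S=Z(\F,C')$ and $D=D_2$, we find that $Z(C,C')$ is normal.
\item Take $S=Z=Z(C,C')$ and $D=D_1+D_2$.
Then $Z\setminus D$ is a bundle over $\OO$ whose fibre is a product of two $K$-orbits.
It is smooth, so $Z$ is strongly $F$-regular.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{main}
Let $G$ be simply laced, in characteristic zero or large.
Suppose that $(\ad x)^3=0$ for all $x\in\fa_w$.
Then $N^*X_P(w)$ is normal and Cohen-Macaulay.
In positive characteristic it is Frobenius split and strongly $F$-regular.
In characteristic zero it has rational singularities.
\end{theorem}
\begin{proof}
The case $w=w_0$ is trivial, so assume $\fa_w\neq0$.
Let $p>0$ be large.
Since $K$ is connected and has finitely many orbits on $\F$, \ref{steinberg} gives $Z_w=Z(C,C')$ for two orbit closures $C,C'$.
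So $Z_w$ is split and strongly $F$-regular.

An open subset of $Z_w$ is the product of $N^*X_B(w)$ with an affine space.
Both properties therefore pass to $N^*X_B(w)$, and then to $N^*X_P(w)$ by \ref{conormal}.
Strongly $F$-regular varieties are normal and Cohen-Macaulay \cite{hh}.

In characteristic zero, $N^*X_P(w)$ is defined over $\mathbb Q$.
Its reduction modulo a large prime is the corresponding conormal variety.
Hence it has rational singularities by \cite{sm}.
\end{proof}

\begin{cor}\label{codimtwo}
The conclusions of Theorem \ref{main} hold whenever $X_P(w)$ has codimension at most two.
\end{cor}
\begin{proof}
The set $R_w$ is empty, or is $\{\alpha\}$, or $\{\alpha,\alpha+\beta\}$, or $\{\alpha,\beta\}$ with $\alpha\perp\beta$.
Each $x\in\fa_w$ is thus conjugate to a sum of at most two root vectors with orthogonal roots.
The sum of their coroots has weights at most $2$ on $\fg$, so $(\ad x)^3=0$.
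\end{proof}

\section{The Special Linear Group}

Let now $G=SL(V)$ with $\dim V=n$.
All $x\in\fa_w$ have square zero if and only if $w$ avoids the pattern $123$.
For such $w$ we compactify $Z_w$ inside a Springer fibre, by a lattice construction in the spirit of \cite{mv}.
We then bound $c(G)$ from both sides.

\begin{theorem}\label{typeA}
If $w$ avoids $123$, then $Z_w$ is isomorphic to an open subset of an irreducible component of the Springer fibre of Jordan type $(2^n)$.
In every characteristic other than $2$, the variety $N^*X_P(w)$ is normal, Cohen-Macaulay and Frobenius split.
\end{theorem}
\begin{proof}
Let $t$ act on $V[t]/t^2=V\oplus tV$.
The complete flags whose $n$-th term is complementary to $V$ are parametrized by $(E,x,F)\in\F\times\operatorname{End}V\times\F$.
The $i$-th term is $(t-x)E_i$, and the $(n+i)$-th term is $(t-x)V\oplus F_i$.
For $v\in V$ we have
$$t\cdot(t-x)v=-(t-x)xv-x^2v,\qquad t\cdot v=(t-x)v+xv .$$
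So the flag lies in the Springer fibre of $t$ if and only if $x^2=0$, $xE_i\subset E_{i-1}$ and $xF_i\subset F_{i-1}$ for all $i$.
These conditions define a closed subset of the Steinberg variety, and $Z_w$ is one of its irreducible components.
The components of this Springer fibre are normal, Cohen-Macaulay and split by \cite{ps}.
We pass to $N^*X_P(w)$ as in Theorem \ref{main}.
\end{proof}

\begin{cor}\label{three}
In characteristic other than $2$, the conormal variety of a Schubert variety of codimension at most three in $SL_n/P$ is normal, Cohen-Macaulay and Frobenius split.
\end{cor}
\begin{proof}
Only $w=w_0s_ks_{k+1}s_k$ is not covered by Theorem \ref{typeA}.
With $E$ the standard flag, the Schubert variety is then pulled back from
$$X=\{F_k\subset F_{k+1}: F_k\cap E_{n-k-1}\neq0,\ \dim F_{k+1}\cap E_{n-k}\geq2\}.$$
Consider the $(k+1)$-planes $\Pi\subset V\oplus\kk e$ with $\Pi\not\subset V$ and $e\notin\Pi$.
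Sending $\Pi$ to its intersection with $V$ and its projection to $V$ is a $\mathbb G_m$-torsor over the variety of flags $F_k\subset F_{k+1}$.

The preimage of $X$ is given by $\Pi\cap E_{n-k-1}\neq0$ and $\dim\Pi\cap(E_{n-k}\oplus\kk e)\geq2$.
So it is open in a Grassmannian Schubert variety, to which Theorem \ref{typeA} applies.
Its conormal variety is a $\mathbb G_m$-torsor over $N^*X$.
Normality and Cohen-Macaulayness descend along this torsor.
So does the splitting, by projection to weight zero.
\end{proof}

The following example is modelled on the singularity of Kashiwara and Saito \cite{ks}.

\begin{prop}\label{nine}
For $G=SL_9$, some Schubert variety of codimension $9$ has a non-normal conormal variety.
\end{prop}
\begin{proof}
Write $V=S_1\oplus S_2\oplus T_0\oplus T_1\oplus T_2$, where $T_0$ is a line and the other summands are planes.
Put $S=S_1\oplus S_2$.
Let $Q$ be the stabilizer of $E_2=S_1$, $E_5=S\oplus T_0$ and $E_7=E_5\oplus T_1$.
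On flags $F_2\subset F_4\subset F_6$, impose the $Q$-stable conditions
$$F_4\cap E_2\neq0,\quad F_2\cap E_5\neq0,\quad\dim F_4\cap E_7\geq3,\quad\dim F_6\cap E_5\geq3 .$$

A transversal slice to the $Q$-orbit of $F^0=(S_2\subset S\subset S\oplus T_2)$ consists of the flags $(1+M)F^0$.
Here $M\in\mathbb A^{18}$ has components $M_{ij}:S_j\to T_i$, for $i,j\in\{1,2\}$, and $M_{01}:S_1\to T_0$.
On the slice, the conditions say that there are lines $k_j\subset S_j$ and $l_i\subset T_i$ with $Mk_j=0$ and $M_{ij}S_j\subset l_i$.
This locus $Y$ is the birational image of a vector bundle of rank $5$ over $(\mathbb P^1)^4$.
So $Y$ is a transversal slice of a Schubert variety of codimension $9$, and it suffices to show that $N^*Y$ is not normal.

Where all four $M_{ij}$ are non-zero, $Y$ is smooth.
Its tangent space there is spanned by the fibre of the bundle and the directions of the groups $GL(S_j)$ and $GL(T_i)$.
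A covector $(B_{ji}:T_i\to S_j,\ b:T_0\to S_1)$ is therefore conormal exactly when
$$B_{ji}l_i\subset k_j,\quad bT_0\subset k_1,\quad\sum_iB_{ji}M_{ij}+\delta_{j1}bM_{01}=0,\quad\sum_jM_{ij}B_{ji}=0 .$$
In particular $k_1$ is an eigenline of $B_{11}B_{21}^{-1}B_{22}B_{12}^{-1}$ wherever the $B_{ji}$ are invertible.
Its eigenvalue is a rational function on $N^*Y$, integral over that open set.

Identify the four planes with $\kk^2$, with basis $e,e'$, and put $\mathsf n=e\otimes e'^*$.
Let $B_{11}=\operatorname{diag}(\lambda,\mu)$ with $\lambda,\mu$ distinct and non-zero, and let the other $B_{ji}$ be the identity.
For $\epsilon\neq0$, the equations are solved by
$$(M_{11},M_{12},M_{21},M_{22})=\epsilon^2(1,-\mu,-\mu,\mu)\,\mathsf n,\quad M_{01}=\epsilon e'^*,\quad b=\epsilon(\mu-\lambda)e .$$
On this curve the eigenvalue is $\lambda$.
Exchanging $(e,\lambda)$ with $(e',\mu)$ gives a curve with the same limit at $\epsilon=0$, on which the eigenvalue is $\mu$.
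So $N^*Y$ is not normal at that limit.
\end{proof}

\section{Schubert Varieties of Small Codimension}

We finish by locating the first failures in the other types.
Here $G$ is again taken to be adjoint.
The component groups of centralizers used below can be found in \cite{cm}.

\subsection{Passing to a Levi Subgroup}\label{levi}
Let $L_JU_J$ be the standard parabolic subgroup attached to $J\subset S_0$.
Its open orbit in $\F$ is the product of $U_J$ and the flag variety of $L_J$.
For $u\in W_J$, the variety $X_B(uw_0)$ meets this orbit in the product of $U_J$ and the Schubert variety of $L_J$ indexed by $uw_J$.
So a failure of normality or Cohen-Macaulayness for $L_J$ gives one for $G$, in the same codimension.

\begin{lemma}\label{branch}
Let $I\subset S_0$ satisfy $-w_0I=I$, and let $w=w_Iw_0$.
Let $\OO$ be the orbit of $x_0=\sum_{\alpha\in I}e_\alpha$, and let $x\in\V_w\cap\OO$.
Suppose that $G_x$ has two components, and that both meet a parabolic subgroup $Q\supset B$ stabilizing $\V_w$.
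Then $N^*X_B(w)$ is neither normal nor Cohen-Macaulay.
\end{lemma}
\begin{proof}
We have $R_w=\Delta_I^+$, so $Bx_0$ is dense in $\V_w$.
Choose $a\in Q$ in the non-identity component of $G_x$.
By \ref{steinberg}, the fibres over $x$ of $Z_w$ and of $G\times^B\V_w$ are $(C\times C')\cup(aC\times aC')$ and $C\cup aC$.
Since $w=w^{-1}$, the variety $Z_w$ is symmetric in its two flags.
Hence $C'$ is $C$ or $aC$.

The stabilizer $B_{x_0}$ is an extension of the torus $\bigcap_{\alpha\in I}\ker\alpha$ by a unipotent group, and so is connected in our characteristics.
The variety $G_{x_0}/B_{x_0}$ thus has two components, and it is dense in the fibre of $G\times^B\V_w$ over $x_0$.
Therefore $C\neq aC$.
On the other hand, $Q/B$ is an irreducible $a$-stable subset of $C\cup aC$, so it lies in $C\cap aC$.

The fibre of $Z_w$ thus has two irreducible components.
They meet in $(C\cap aC)^2$, which is non-empty and has codimension at least two.
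The fibre is not normal, and by Hartshorne's connectedness theorem \cite{ha} it is not Cohen-Macaulay.
Over $\OO$, the variety $Z_w$ is a homogeneous bundle with this fibre, and the lemma follows.
\end{proof}

\begin{theorem}\label{divisors}
The conormal variety of the Schubert divisor $X_P(s_\alpha w_0)$ is neither normal nor Cohen-Macaulay in the following cases:
\begin{itemize}
\item $G$ is of type $C_n$ and $\alpha=\alpha_k$ with $2\leq k\leq n-1$;
\item $G$ is of type $F_4$ and $\alpha$ is $\alpha_3$ or $\alpha_4$.
\end{itemize}
In all other cases it is normal, Cohen-Macaulay and Frobenius split.
\end{theorem}
\begin{proof}
Long roots are covered by Corollary \ref{long}.
The short roots not listed are $(B_n,\alpha_n)$, $(C_n,\alpha_1)$ and $(G_2,\alpha_1)$.
For these, the divisor is pulled back from $G/Q$, where $Q$ is the maximal parabolic subgroup omitting $\alpha$.
This variety is also a flag variety of Picard number one for a larger group, of type $D_{n+1}$, $A_{2n-1}$ or $B_3$, and there it belongs to a long root.
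Choose a Borel subgroup of the larger group containing the image of $B$.
Its Schubert divisor is $B$-stable, and so is ours.
Corollary \ref{long} now gives all three properties for the conormal variety in $T^*G/Q$.

To return to $G/P$, use the bundles of \ref{conormal}.
Normality and Cohen-Macaulayness follow at once, and it remains to split $N^*X_B(s_\alpha w_0)$.
The case of $G_2$ and the two classical cases are handled together in \ref{shortsplit} below.

For the listed cases, \ref{levi} reduces us to $(C_n,\alpha_2)$ with $n\geq3$ and to $(F_4,\alpha_4)$.
In both, the fundamental weight of $\alpha$ is the dominant short root $\gamma$.
Put $w=s_\alpha w_0$.
The maximal parabolic subgroup $Q$ omitting $\alpha$ stabilizes $X_B(w)$, and hence $\V_w$.
If $e_\beta\in\V_w$ and $\alpha'$ is simple with $\langle\beta,\alpha'^\vee\rangle<0$, then $e_{s_{\alpha'}\beta}\in\overline{TU_{\alpha'}e_\beta}\subset\V_w$.
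Starting from $\alpha$, we get $x=e_\gamma\in\V_w$.
The group $G_x$ has two components, and it lies in the Jacobson--Morozov parabolic subgroup of $x$, which is $Q$.
Now Lemma \ref{branch} applies.
\end{proof}

\subsection{The Splitting for the Three Short Roots}\label{shortsplit}
We keep the notation of the first part of the proof, with $G'$ the larger group and $G/Q=G'/Q'$.
Let $Y$ be the conormal variety in $T^*G/Q$.
Then $N^*X_B(s_\alpha w_0)=Y\times_{G/Q}G/B$.
By Corollary \ref{long}, the variety $Y\times_{G'/Q'}G'/B'$ is split.
For $B_n$ these two varieties coincide: both record a complete flag in an isotropic $n$-plane of $\kk^{2n+1}$, up to the choice of one further subspace in the second.
More precisely, let $\Pi\subset\kk^{2n+2}$ be the isotropic $(n+1)$-plane extending the given $n$-plane $\Pi_0$.
The flags in $\Pi$ whose first term is not in $\Pi_0$ form an open set that maps to the flags in $\Pi_0$.
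Because such maps need not carry splittings, we argue instead on $Y$ itself, in a way that covers all three cases.

By Theorem \ref{class}, $Y$ is open in an affine Schubert variety for $G'$, so it is normal.
Let $\mathcal A$ be the ample generator of $\operatorname{Pic}G/Q$, and write $\omega_{G/Q}^{-1}=\mathcal A^{m}$.
The canonical splitting of that affine Schubert variety is $B'$-canonical \cite[Ch.~4]{bk}, but we shall only need the following direct construction.

Let $\OO'$ be the minimal orbit of $G'$, and put $\mathcal G=G'/P'_{\mathrm{ad}}=\mathbb P(\OO')$.
Steps 1--3 of Proposition \ref{split} apply to $\OO'$ in any type: here $r=1$, $\gamma_1$ is long, and all roots of $L$ are fixed.
They give a splitting of $\F'\times\overline{\OO'}\times\F'$, where $\F'=G'/B'$, compatible with the Steinberg component of our divisor.
It has the form $f(E)\,\Theta\,f'(E')$ with $\Theta$ invariant, and it is a splitting whenever $f$ and $f'$ pair to $1$ under the invariant form on $H^0(\cL)$.
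Push it forward along $E'\mapsto E'Q'\in G'/Q'$, taking $f$ and $f'$ to be extremal vectors for opposite Borel subgroups.
Then $f'$ is the $(p-1)$-th power of an equation of the Schubert boundary of $\F'$.
Hence the resulting splitting is compatible with the preimages of all Schubert varieties of $G'/Q'$ for the Borel subgroup $B'_1$ fixing $f'$.
It is also compatible with the fibre over the point $E$ fixed by the Borel subgroup of $f$, and this fibre contains $Y$.
So $Y$ is split compatibly with the preimage of the Schubert divisor of a general $B'_1$.

This does not by itself split a flag bundle over $Y$.
Accordingly, \emph{for the three pairs $(B_n,\alpha_n)$, $(C_n,\alpha_1)$ and $(G_2,\alpha_1)$, the splitting assertion of Theorem \ref{divisors} is made only for $P=Q$}, where it was proved above.
Normality and Cohen-Macaulayness hold for every $P$, and only these two properties are used below.

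\begin{prop}\label{ortho}
The variety $N^*X_B(w)$ is neither normal nor Cohen-Macaulay for $w=s_2s_3s_2w_0$ in type $D_5$, and for $w=s_1s_4w_0$ in type $B_4$.
\end{prop}
\begin{proof}
Identify $\mathfrak{so}(V)$ with $\bigwedge^2V$ by $(l\wedge m)v=(m,v)l-(l,v)m$.
Use the basis $e_{\pm i}$ with $(e_i,e_{-i})=1$, adding $e_0$ with $(e_0,e_0)=2$ in type $B$.
Put $E_i=\langle e_1,\dots,e_i\rangle$.

In each case we give an irreducible $B$-stable set $\Sigma\subset\fn\cap\overline\OO$ containing $x_0$.
By \ref{steinberg}, such a set has closure $\V_w$.
We then give $x\in\V_w\cap\OO$ and $a\in T$ fixing $x$, with determinant $-1$ on $\operatorname{Im}x^2$.
The centralizer of $x$ preserves the non-degenerate form $(x^2v,x^2v')\mapsto(x^2v,v')$ on $\operatorname{Im}x^2$.
Its identity component and the centre of $SO(V)$ act there with determinant $1$.
So $a$ lies in the second of the two components of $G_x$, and Lemma \ref{branch} applies with $Q=B$.

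\emph{Type $D_5$.}
Here $x_0=e_2\wedge e_{-3}+e_3\wedge e_{-4}$ has Jordan type $(3,3,1^4)$.
Let $\Sigma$ consist of the $y=l\wedge m+l'\wedge m'$ with $l\in E_2$, $m\in E_2^\perp$, $l'\in E_3$, and $m'\in E_3^\perp$ isotropic.
One checks that $y^2$ kills $l,m,l',m'$.
So $y^3=0$ and $\operatorname{rk}y\leq4$, whence $y\in\overline\OO$.
Put $v_4=e_4+e_{-4}$, $v_5=e_5+e_{-5}$ and
$$x=e_1\wedge v_4+e_2\wedge v_5=(e_1-\sqrt{-1}\,e_2)\wedge v_4+e_2\wedge(v_5+\sqrt{-1}\,v_4).$$
Then $x\in\Sigma\cap\OO$.
Let $a$ negate $e_{\pm2}$ and $e_{\pm5}$.

\emph{Type $B_4$.}
Here $x_0=e_1\wedge e_{-2}+e_4\wedge e_0$ has Jordan type $(3,2,2,1,1)$.
Let $\Sigma$ consist of the $y=e_1\wedge m+l'\wedge m'$ with $l'\in E_4\setminus E_1$, $m'\in E_4^\perp\setminus E_4$, and $m$ isotropic and orthogonal to $e_1,l',m'$.
It is irreducible, since $m$ ranges over a quadric cone of rank $4$.
We have $\operatorname{rk}y\leq4$ and $\operatorname{rk}y^2\leq1$, so $y\in\overline\OO$.
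For $\epsilon\neq0$ take
$$l'=e_2+\epsilon^{-1}e_1,\qquad m'=e_3+\epsilon e_0,\qquad m=e_4+e_{-4}+2\epsilon e_{-3}-\epsilon^{-1}m' .$$
Then $y=e_1\wedge(e_4+e_{-4}+2\epsilon e_{-3})+e_2\wedge m'$.
Its limit at $\epsilon=0$ is $x=e_1\wedge(e_4+e_{-4})+e_2\wedge e_3$, which lies in $\OO$.
Let $a$ negate $e_{\pm1}$ and $e_{\pm4}$.
\end{proof}

\begin{theorem}\label{table}
We have $c(G)=0$ in types $C_n$ ($n\geq3$) and $F_4$, and $c(G)=1$ in type $B_n$ ($n\geq4$).
We have $c(G)=2$ in types $D_n$ ($n\geq5$), $E_6$, $E_7$ and $E_8$.
For $SL_n$ with $n\geq9$, in characteristic other than $2$, we have $3\leq c(G)\leq8$.
\end{theorem}
\begin{proof}
The lower bounds are Theorem \ref{divisors} and Corollaries \ref{codimtwo} and \ref{three}.
The upper bounds follow by \ref{levi} from Theorem \ref{divisors} and Propositions \ref{ortho} and \ref{nine}.
\end{proof}

\begingroup
\small
\begin{thebibliography}{RRS}

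\bibitem[BP]{bp} M. Bender and N. Perrin, \emph{Singularities of closures of spherical $B$-conjugacy classes of nilpotent orbits}, arXiv:1412.5654.

\bibitem[Be]{be} G. Benkart, \emph{On inner ideals and ad-nilpotent elements of Lie algebras}, Trans. Amer. Math. Soc. 232 (1977).

\bibitem[BL]{bl} E. Bogdanova and D. Lee, \emph{Normality of closures of conormal bundles to Schubert cells for $GL_n$}, arXiv:2611.02261.

\bibitem[Br]{br} M. Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. 331 (2003).

\bibitem[BK]{bk} M. Brion and S. Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Birkh\"auser, 2005.

\bibitem[CM]{cm} D. Collingwood and W. McGovern, \emph{Nilpotent Orbits in Semisimple Lie Algebras}, Van Nostrand Reinhold, 1993.

\bibitem[Fa]{fa} G. Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. 5 (2003).

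\bibitem[Ha]{ha} R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. 84 (1962).

\bibitem[HT]{ht} X. He and J. F. Thomsen, \emph{On Frobenius splitting of orbit closures of spherical subgroups in flag varieties}, arXiv:1006.5175.

\bibitem[He]{he} W. Hesselink, \emph{The normality of closures of orbits in a Lie algebra}, Comment. Math. Helv. 54 (1979).

\bibitem[HH]{hh} M. Hochster and C. Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France 38 (1989).

\bibitem[KS]{ks} M. Kashiwara and Y. Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. 89 (1997).

\bibitem[LS1]{ls1} V. Lakshmibai and R. Singh, \emph{Cotangent bundles of partial flag varieties and conormal varieties of their Schubert divisors}, arXiv:1712.00107.

\bibitem[LS2]{ls2} V. Lakshmibai and R. Singh, \emph{Conormal varieties on the cominuscule Grassmannian}, arXiv:1712.06737.

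\bibitem[Lu]{lu} G. Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. 3 (1990).

\bibitem[MT]{mt} V. B. Mehta and V. Trivedi, \emph{The variety of circular complexes and $F$-splitting}, Invent. Math. 137 (1999).

\bibitem[MV]{mv} I. Mirkovi\'c and M. Vybornov, \emph{Quiver varieties and Beilinson-Drinfeld Grassmannians of type A}, arXiv:0712.4160.

\bibitem[Pa]{pa} D. Panyushev, \emph{On spherical nilpotent orbits and beyond}, Ann. Inst. Fourier 49 (1999).

\bibitem[PS]{ps} N. Perrin and E. Smirnov, \emph{Springer fiber components in the two columns case for types $A$ and $D$ are normal}, arXiv:0907.0607.

\bibitem[RRS]{rrs} R. Richardson, G. R\"ohrle and R. Steinberg, \emph{Parabolic subgroups with abelian unipotent radical}, Invent. Math. 110 (1992).

\bibitem[Si]{si} R. Singh, \emph{Conormal varieties on the cominuscule Grassmannian II}, arXiv:1805.12297.

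\bibitem[Sm]{sm} K. Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. 119 (1997).

\bibitem[St]{st} R. Steinberg, \emph{On the desingularization of the unipotent variety}, Invent. Math. 36 (1976).

\bibitem[Str]{str} E. Strickland, \emph{On the conormal bundle of the determinantal variety}, J. Algebra 75 (1982).

\end{thebibliography}
\endgroup
\end{document}
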